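\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\der}{\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Span}{\mathrm{Span}}

\begin{document}

\title[Para-CR $5$-manifolds and characteristics]{Contact projective geometry
of para-CR $5$-manifolds\\ by the method of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Merker and Nurowski proved that the para-CR structure of a completely
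integrable system $z_y=G(x,y,z,z_x)$, $z_{xxx}=H(x,y,z,z_x,z_{xx})$
with $G_{pp}\neq0$ induces \emph{two} contact projective geometries in
dimension three when the invariant $2G_{ppp}+G_{pp}H_{rr}$ vanishes.
We give a short proof which uses neither Cartan's equivalence method
nor structure equations: we freeze the variable $y$ and write down the
geodesic equations. The proof also shows that the two geometries
\emph{coincide}, and that their coincidence characterizes the vanishing
of the invariant. The passage from the W\"unschmann invariant to the
Monge invariant is recovered by a Legendre transformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give an elementary proof of the following local
result.

\begin{theorem}\label{main}
Let $M^5\ni(x,y,z,p,r)$ be the para-CR manifold of a completely
integrable system
\[
z_y=G(x,y,z,z_x,z_{xx})
\quad\&\quad
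z_{xxx}=H(x,y,z,z_x,z_{xx}),
\]
where $G,H$ are $\mathcal C^\infty$ and $G_r\equiv0\neq G_{pp}$. Let
$L^3$ be the local quotient of $M^5$ by the kernel of its Levi form,
and let $\cF_1,\cF_2$ be the families of curves in $L^3$ onto which the
leaves of the two para-CR foliations project. If
\begin{equation}\label{N}
2G_{ppp}+G_{pp}H_{rr}\equiv0,
\end{equation}
then for $i=1,2$ there is exactly one contact projective structure
$\cP_i$ on $L^3$ whose paths include $\cF_i$. These two structures are
natural with respect to para-CR equivalences.

Moreover, $\cP_1=\cP_2$. Conversely, if the paths of a single contact
projective structure include both $\cF_1$ and $\cF_2$, then \eqref{N}
holds.
\end{theorem}

The first paragraph is the main theorem of Merker and Nurowski
\cite[Theorem~1.1]{MN}, with the geometries made explicit. The two
quotient spaces in their proof are two copies of $L^3$; see
Remark~\ref{compare}. That proof starts from the structure equations
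obtained in \cite{MN-models}, and normalizes them twice so as to match
the $\mathfrak{sp}(4,\bbR)$-valued Cartan connection of a third order
ODE. We neither use nor rederive these normalizations. The coincidence
$\cP_1=\cP_2$ was seen for a special family in \cite[Example~5.5]{MN};
we have not found it stated in general.

Our argument runs as follows. Each slice $\{y=c\}$ provides a chart of
$L^3$. In this chart, \emph{all} curves of $\cF_1$ solve the ODE
$z'''=H(x,c,z,z',z'')$, and those curves of $\cF_2$ which come from the
slice are the lines $\{x,z=\mathrm{const}\}$. Under \eqref{N} the ODE is
quadratic in $z''$, so its solutions and these lines are geodesics of
one explicit connection. The resulting structure is determined by
$\cF_1$, hence does not depend on $c$, hence contains all of $\cF_2$.

The ingredients are known, and we prove what we need of them:

\smallskip\noindent{\bf (a)}\,
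the Levi leaf space with its two families of Legendrian directions
(used in CR geometry by Sykes and Zelenko \cite{SZ}); here it is the
classical space of characteristics of the equation $z_y=G$;

\smallskip\noindent{\bf (b)}\,
the link between third order ODEs and the contact projective structures
of Fox \cite{Fox} (due to Godli\'nski \cite{God,GN}).

\smallskip\noindent
Contact projective structures also occur in the study of
$2$-nondegenerate CR manifolds in \cite{Greg,MS}.

\section{Degenerate Para-CR Structures and Their Levi Leaf Space}
\label{leaf}

We keep the notation of \cite{MN}; see \cite{HN} for background. Put
$p=z_x$, $r=z_{xx}$, so that $G=G(x,y,z,p)$, and
\[
D=\partial_x+p\partial_z+r\partial_p+H\partial_r,
\qquad
\triangle=\partial_y+G\partial_z+DG\,\partial_p+D^2G\,\partial_r.
\]
Complete integrability means $[\triangle,D]=0$, that is,
\begin{equation}\label{ic}
\triangle H=D^3G.
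\end{equation}
The \emph{para-CR structure} is the pair of integrable distributions
\[
D_1=\Span(D,\triangle)\quad\&\quad D_2=\Span(\partial_p,\partial_r),
\]
and an \emph{equivalence} is a diffeomorphism respecting this pair.

The sum $D_1\oplus D_2$ is the kernel of
$\omega=\der z-p\,\der x-G\,\der y$, and
\[
\der\omega\equiv(\der x+G_p\,\der y)\wedge(\der p-r\,\der x-DG\,\der y)
\mod\omega.
\]
Hence the \emph{Levi kernel}, i.e.\ the kernel of $\der\omega$ on
$\ker\omega$, is $\cK=\Span(K,\partial_r)$, where
\[
\boxed{K=\triangle-G_pD
=\partial_y-G_p\partial_x+(G-pG_p)\partial_z+(G_x+pG_z)\partial_p
+(D^2G-G_pH)\partial_r}\,.
\]
Note that $Ky=1$, and that the first four coefficients of $K$ do not
involve $r$.

We now fix the neighborhood in which we work. Let the base point have
$y=0$, and let $M_0=U\times I$ be a small box around it in the slice
$\{y=0\}$, with $(x,z,p)\in U$ and $r\in I$. Writing $\varphi_c$ for the
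flow of $K$, shrink $M$ to
\[
M=\bigcup_{|c|<\varepsilon}M_c,
\qquad M_c=\varphi_c(M_0)\subset\{y=c\}.
\]
By the form of $K$, the map $\varphi_c\colon M_0\to M_c$ covers a
diffeomorphism $\psi_c\colon U\to U_c$ between open sets of the
$(x,z,p)$-space, and the fibers of $M_c\to U_c$ are intervals. The
leaves of $\cK$ are the fibers of the submersion
\[
\pi\colon M\to L:=U,
\qquad \pi(x,c,z,p,r)=\psi_c^{-1}(x,z,p).
\]
We call $\psi_c$ the \emph{chart $c$} of the leaf space $L$. It covers
all of $L$, and in it $\pi|_{M_c}$ simply forgets $r$.

Since $\cK$ is the Cauchy characteristic distribution of $\ker\omega$,
the latter descends to a plane field $\cC$ on $L$. Restricting $\omega$
to $M_c$, we see that $\cC$ is the contact distribution
$\ker(\der z-p\,\der x)$ in every chart $c$. As
$D_1\cap\cK=\Span(K)$ and $D_2\cap\cK=\Span(\partial_r)$, the leaves of
$D_i$ project to curves tangent to $\cC$. These form the family $\cF_i$.

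\begin{lemma}\label{slice}
For every $c$, in the chart $c$:

\smallskip\noindent{\bf a)}
$\cF_1$ consists of the curves $x\mapsto(x,z(x),z'(x))$ with
$z'''=H(x,c,z,z',z'')$;

\smallskip\noindent{\bf b)}
the leaves of $D_2$ lying in $M_c$ project to segments of the
\emph{vertical lines} $\{x,z=\mathrm{const}\}$.

\smallskip\noindent
Furthermore:

\smallskip\noindent{\bf c)}
for $i=1,2$ and $\ell\in L$, the directions at $\ell$ of the curves of
$\cF_i$ form a nonempty open subset of $\mathbb P(\cC_\ell)$.
\end{lemma}

\begin{proof}
A leaf of $D_1$ is a union of orbits of $K$, and each orbit meets $M_c$
once. So the leaf has the same projection as its intersection with
$M_c$, which is an integral curve of $D$. This gives a). Part b) holds
because $x,y,z$ are constant on the leaves of $D_2$.

For c), let $m$ move in $\pi^{-1}(\ell)$. The directions in question are
spanned by $\pi_*D|_m$ and by $\pi_*\partial_p|_m$. For any vector field
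$Y$, the derivative of $m\mapsto\pi_*Y|_m\in T_\ell L$ along a section
$V$ of $\cK$ is $\pi_*[V,Y]$. Now
\[
[\partial_r,D]=\partial_p+H_r\partial_r,
\qquad
[K,\partial_p]\equiv G_{pp}\,D\mod D_2.
\]
Since $\pi_*D,\pi_*\partial_p$ is a basis of $\cC_\ell$ and
$G_{pp}\neq0$, each of the two directions defines a submersion
$\pi^{-1}(\ell)\to\mathbb P(\cC_\ell)$.
\end{proof}

\section{Contact Projective Structures}

\begin{definition}[\cite{Fox}]
A \emph{contact projective structure} on a contact $3$-manifold
$(L,\cC)$ is a family of unparameterized curves tangent to $\cC$, called
\emph{paths}, with exactly one path through each point in each direction
of $\cC$, such that all paths are geodesics of some linear connection.
\end{definition}

The next lemma is an explicit special case of Godli\'nski's criterion
$H_{rrrr}\equiv0$ \cite{God,GN}. What matters to us is that, in the
quadratic case, the vertical lines are paths too.

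\begin{lemma}\label{quadratic}
Let $h_0,h_1,h_2$ be smooth functions on an open set of the
$(x,z,p)$-space, with $\cC=\ker(\der z-p\,\der x)$. The solution curves
of
\[
z'''=h_0+h_1z''+h_2(z'')^2,
\]
together with the vertical lines, form a contact projective structure.
\end{lemma}

\begin{proof}
The right-hand sides of the system
\[
\boxed{\ddot x=0,\qquad \ddot z=\dot x\,\dot p,\qquad
\ddot p=h_0\,\dot x^2+h_1\,\dot x\,\dot p+h_2\,\dot p^2}
\]
are quadratic forms in the velocity, so these are the geodesic equations
of a linear connection. Both $\dot z-p\dot x$ and $\dot x$ are constant
along geodesics. Thus a geodesic tangent to $\cC$ at one point stays
tangent to $\cC$. If it has $\dot x\neq0$, we may take $x$ as its affine
parameter, and the system reduces to $p=z'$ and the given ODE. If it has
$\dot x=0$, then $\dot z=p\dot x=0$, and it runs along a vertical line.
\end{proof}

\begin{lemma}\label{unique}
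Two contact projective structures on $(L,\cC)$ are equal if, at each
point $\ell$, they have the same paths in a nonempty open set of
directions of $\cC_\ell$.
\end{lemma}

\begin{proof}
As usual in projective geometry, consider the difference tensor
$B=\nabla'-\nabla$ of two connections defining the structures. A regular
curve is an unparameterized geodesic of $\nabla$ exactly when
$\dot\gamma\wedge\nabla_{\dot\gamma}\dot\gamma=0$. Hence
$v\wedge B(v,v)=0$ for every $v$ tangent to a common path. This
polynomial identity holds on a nonempty open subset of $\cC_\ell$, hence
on all of $\cC_\ell$. So $\nabla$ and $\nabla'$ have the same
unparameterized geodesics tangent to $\cC$.
\end{proof}

\section{Para-CR Structures as Contact Projective Structures}

\begin{proof}[Proof of Theorem~\ref{main}, direct part]
By \eqref{N}, $H_{rr}=-2G_{ppp}/G_{pp}$ does not depend on $r$, so $H$
is a polynomial of degree at most $2$ in $r$. Apply
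Lemma~\ref{quadratic} to $H|_{y=c}$ in the chart $c$. By
Lemma~\ref{slice}\,a),\,b), we obtain a contact projective structure
$\cP^c$ on $L$ whose paths include all of $\cF_1$, as well as the curves
of $\cF_2$ which come from $M_c$.

By Lemmas~\ref{slice}\,c) and~\ref{unique}, each $\cF_i$ is contained in
at most one contact projective structure. Taking $i=1$, we see that
$\cP^c=\cP$ is independent of $c$. Every leaf of $D_2$ lies in some
$M_c$, so $\cP$ contains all of $\cF_2$. Thus $\cP_1$ and $\cP_2$ exist,
are unique, and equal $\cP$.

Finally, $\cK$, $\cC$, $\cF_1$, $\cF_2$ are defined by the pair
$(D_1,D_2)$ alone. A local para-CR equivalence therefore induces a local
contact transformation of leaf spaces which respects $\cF_i$, and by
uniqueness it respects $\cP_i$.
\end{proof}

The theorem of Merker and Nurowski is now proved. The rest of the paper
consists of complements.

\begin{proof}[Proof of the converse]
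Take any contact projective structure, in coordinates in which
$\cC=\ker(\der z-p\,\der x)$. Along affinely parameterized paths,
$\dot z=p\dot x$, so the geodesic equations express $\ddot x$ and
$\ddot p$ as quadratic forms in $(\dot x,\dot p)$. Hence
$\dot x\ddot p-\dot p\ddot x=\sum_{k=0}^3h_k\,\dot x^{3-k}\dot p^k$ for
some functions $h_k(x,z,p)$. The paths with $\dot x\neq0$ therefore
solve
\begin{equation}\label{cubic}
z'''=h_0+h_1z''+h_2(z'')^2+h_3(z'')^3,
\end{equation}
and $h_3=0$ if the vertical lines are paths.

Suppose the paths include $\cF_1$ and $\cF_2$. Applying this in every
chart $c$, we get $H=h_0+h_1r+h_2r^2$ from
Lemma~\ref{slice}\,a),\,b). Put $g=G_{pp}+G_ph_2$. Up to terms of lower
degree in $r$,
\[
DG=G_pr+\cdots,\quad
D^2G=g\,r^2+\cdots,\quad
D^3G=(g_p+2gh_2)\,r^3+\cdots,\quad
\triangle H=(G_p\,\partial_ph_2+2gh_2)\,r^3+\cdots.
\]
So \eqref{ic} gives $0=g_p-G_p\,\partial_ph_2=G_{ppp}+G_{pp}h_2$, which
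is \eqref{N}.
\end{proof}

\begin{remark}\label{compare}
The structures $\cP_1,\cP_2$ are those of \cite[Section~5]{MN}. There,
each geometry is built from a lifted coframe. It lives on the leaf space
of $\theta^1=\theta^2=\theta^4=0$, and its paths are given by
$\theta^1=\theta^2=\theta^3=0$. For both coframes, $\theta^1$ is a
nonzero multiple of $\omega$ and
$\der\theta^1\equiv\theta^4\wedge\theta^2$ modulo $\theta^1$. So the
first system defines $\cK$ on $M$, and both leaf spaces are $L$. The
second system defines $D_1$ for one coframe and $D_2$ for the other.

The abstract of \cite{MN} speaks instead of the quotients $M/D_1$ and
$M/D_2$. These parameterize the families $\cF_1$ and $\cF_2$, and in
general carry no natural contact structure. Indeed, the flat model
$(x-\bar x)^2+(y-\bar y)(z-\bar z)=0$ in $\bbR^3\times\bbR^3$ has the
two factors as these quotients. It is invariant under simultaneous
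translations of the factors, and a translation invariant plane field is
integrable.
\end{remark}

The charts $c$ also explain the relation, found in
\cite[Corollary~5.4]{MN}, between the invariants of W\"unschmann and
Monge:
\[
\begin{aligned}
\mathbf W(H)&=9D^2H_r-27DH_p-18H_rDH_r+18H_pH_r+4H_r^3+54H_z,\\
\mathbf M(G)&=40G_{ppp}^3-45G_{pp}G_{ppp}G_{pppp}+9G_{pp}^2G_{ppppp}.
\end{aligned}
\]
The underlying fact, that $\mathbf W$ measures the failure of a plane
curve to be a conic, is known; see Holland and Sparling \cite{HS}.
Recall that the \emph{Chern invariant} of an ODE $z'''=H$ is $H_{rrrr}$.

\begin{corollary}
Under \eqref{N}, the families $\cF_1$ and $\cF_2$ define two contact
equivalence classes of third order ODEs with vanishing Chern invariant.
At each point of $M$, in suitable contact coordinates on $L$, their
W\"unschmann invariants equal $\mathbf W(H)$ and $\mathbf M(G)/G_{pp}^3$
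respectively.
\end{corollary}

\begin{proof}
Let the point lie in $M_c$. For $\cF_1$, use the chart $c$ and
Lemma~\ref{slice}\,a). For $\cF_2$, use the Legendre transform of that
chart: let $X,Z,P$ be the functions on $L$, also viewed as functions on
$M$, such that
\[
X=p,\qquad Z=z-px,\qquad P=-x\qquad\text{on }M_c.
\]
Then $\der Z-P\,\der X=\lambda\omega$ on $M$, with $\lambda=1$ on $M_c$.
Near our point, $(x,y,z,X,r)$ are coordinates, and
$Z=\zeta(X;x,y,z)$. Comparing coefficients gives $P=\zeta_X$ and
\[
(\zeta_z,\zeta_x,\zeta_y)=\big(1,\,-X,\,-G(x,c,z,X)\big)
\qquad\text{for }y=c.
\]
These three functions of $X$ have Wronskian $G_{pp}\neq0$. So $\zeta$,
with parameters $(x,y,z)$, is the general solution of an ODE
$Z'''=F(X,Z,Z',Z'')$, which describes $\cF_2$. Differentiation in the
parameters shows that, along each solution with $y=c$, the functions
$1,X,G$ satisfy $u'''=F_Zu+F_{Z'}u'+F_{Z''}u''$. Hence $F_Z=F_{Z'}=0$
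and $F_{Z''}=a:=G_{ppp}/G_{pp}$ along such a solution, and there
\[
\mathbf W(F)=9a_{pp}-18aa_p+4a^3=\mathbf M(G)/G_{pp}^3.
\]
By Theorem~\ref{main}, both ODEs have the form \eqref{cubic}, so their
Chern invariants vanish.
\end{proof}

\begin{example}
Take
\[
\boxed{z_y=\tfrac14z_x^2\quad\&\quad z_{xxx}=\kappa\,z_{xx}^3}
\]
near a point with $r\neq0$. For $\kappa=0$ this is the flat model, and
for $\kappa=1$ it is the homogeneous model (ii) of \cite{MN-models}.
Here $K=\partial_y-\frac p2\partial_x-\frac{p^2}4\partial_z
+\frac{r^2}2\partial_r$, and the Legendre transform of the chart $0$ is
\[
X=p,\qquad Z=z-px-\tfrac14p^2y,\qquad P=-x-\tfrac12py.
\]
The curves of $\cF_2$ are given by $Z=z-xX-\frac14yX^2$, so they solve
$Z'''=0$. Along an integral curve of $D$ in $M_0$ we have $Z''=-1/r$ and
$Z'''=H/r^3$, so the curves of $\cF_1$ solve $Z'''=\kappa$. By
Lemma~\ref{quadratic}, each family belongs to a contact projective
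structure. The two structures agree exactly when $\kappa=0$, in
accordance with $2G_{ppp}+G_{pp}H_{rr}=3\kappa r$. Thus the converse in
Theorem~\ref{main} does require a \emph{single} structure for both
families.
\end{example}

\end{document}
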